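\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,enumitem,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\HH}{\mathbb H}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bX}{\mathbf X}
\newcommand{\bF}{\mathbf F}
\newcommand{\wh}{\widehat}
\newcommand{\ot}{\otimes}
\newcommand{\CAlg}{\mathsf{CAlg}_k}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hilb}{Hilb}
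\DeclareMathOperator{\Ann}{Ann}

\title{Globalization for proper partial actions of algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Globalization; geometric partial comodule; equivalence relation; algebraic space; derived groupoid.}

\begin{document}

\begin{abstract}
We answer the globalization question for geometric partial actions of algebraic groups on quasi-projective schemes, when the domain of the action is proper over the scheme. Such an action is globalizable if and only if it is so on every infinitesimal neighbourhood of every orbit, and if and only if it lifts to derived schemes. The proof rests on a quotient theorem with no flatness assumption: the same two conditions characterize the effective proper equivalence relations. For finite geometric partial comodules in commutative algebras, globalizability can therefore be tested on finite-dimensional quotients, and it is decidable.
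\end{abstract}

\maketitle

\section{Introduction}

Partial actions of groups arose in Exel's work on $C^*$-algebras \cite{Ex}. The simplest way to produce one is to restrict a global action to a subobject which is not stable, and the globalization question asks which partial actions arise in this way. All of them do for sets and topological spaces \cite{Ab,KL}. There is a criterion for unital algebras \cite{DE}, and an enveloping construction for partial actions of Hopf algebras \cite{AB}.

Hu and Vercruysse \cite{HV} introduced geometric partial comodules in order to include partial actions of algebraic groups on irreducible varieties. Saracco and Vercruysse proved that such a comodule is globalizable exactly when a certain equalizer exists and fits into a pushout square, and they showed that this can fail for commutative algebras \cite[Theorem 3.5, Example 3.6]{SV}. They then obtained positive results for topological monoids, for algebraic partial comodule algebras and for flat coalgebras in abelian categories \cite{SV2,SV3}. For algebraic groups, the case which motivated the theory, the equalizer is a ring of invariants, and the criterion offers no way to produce its elements.

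The difficulty is that the globalization is a quotient by an equivalence relation $R\subseteq X\times X$ which is usually not flat. One needs $R$ to be \emph{effective}, that is, of the form $X\times_YX$. Flat relations are effective, by theorems of Grothendieck, Altman--Kleiman and Artin \cite{SGA3,AK,Ar74}. Without flatness much less is known. Artin's contraction theorem \cite{Ar70} treats birational quotients, starting from a noetherian formal quotient along the whole exceptional locus. Koll\'ar \cite{Ko} constructed geometric quotients by finite relations in positive characteristic, and Witaszek \cite{Wi} reduced mixed characteristic to characteristic zero, but these quotients need not give back $R$. Indeed, answering a question of Koll\'ar, Raicu found a finite relation on the affine plane which is not effective; he also proved that affine toric relations are effective \cite{Ra}. We know of no earlier characterization of effectivity, even for finite relations on affine schemes.

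In this paper we give one for all proper equivalence relations on quasi-projective schemes over an algebraically closed field. Theorem \ref{thm:quot} states that such a relation is effective if and only if it is effective on every infinitesimal neighbourhood of every single equivalence class. No uniformity is assumed as the class varies. The theorem also states that the relation is effective if and only if it is the truncation of a groupoid of derived schemes. Thus flatness can be dropped from the classical quotient theorem, provided transitivity is expressed by homotopy fibre products. Theorem \ref{thm:glob} draws the corresponding conclusion for partial actions: the only obstruction to globalizing a proper partial action is to lifting geometric associativity to derived schemes.

After translating partial actions into equivalence relations in \S\ref{sec:prelim}, we show in \S\ref{ssec:formal} that both conditions yield a formal quotient along each class. The main step, in \S\ref{ssec:nbhd}, assembles these into a noetherian formal quotient along a closed stratum. In \S\ref{ssec:quot} we glue this to the quotient of the open stratum, using the flat case and Artin's theorem. The globalization theorem and its consequences are in \S\ref{sec:glob}.

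Several ideas are borrowed. Induction over strata, and derivations as obstructions, appear in \cite{Ko}, and the use of Hilbert schemes is Grothendieck's. Our finiteness argument adapts the proof of the theorem on formal functions \cite{EGA}. Proposition \ref{prop:derived} was suggested by the correspondence between formal groupoids and formal moduli problems \cite{GR}.

\section{Geometric partial actions}\label{sec:prelim}

\subsection{Preliminaries}

The field $k$ is algebraically closed, of any characteristic. A \emph{space} is a separated algebraic space of finite type over $k$. We denote by $X$ a quasi-projective $k$-scheme and by $G$ a group scheme of finite type over $k$, which is then quasi-projective too. Points are $k$-points, except in formulas describing morphisms or subfunctors, where they have values in any scheme.

In the opposite of the category of spaces, the definitions of \cite{HV,SV} read as follows.

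\begin{definition}
A \emph{geometric partial action} of $G$ on $X$ consists of a monomorphism $D\to X\times G$ and a morphism $D\to X$, $(x,g)\mapsto x\cdot g$, such that
\begin{enumerate}[label=(GP\arabic*),leftmargin=1.5cm]
\item $(x,1)\in D$ and $x\cdot1=x$;
\item if $(x,g)\in D$, then $(x\cdot g,h)\in D$ if and only if $(x,gh)\in D$, and in this case $(x\cdot g)\cdot h=x\cdot gh$.
\end{enumerate}
It is \emph{proper}, respectively \emph{finite}, if the projection $D\to X$, $(x,g)\mapsto x$, is so.
\end{definition}

Thus $D$ is a groupoid on $X$ with a morphism to $G$. A proper partial action restricts to any closed subscheme $Z$, with domain $\{(x,g)\in D\mid x,\,x\cdot g\in Z\}$. The \emph{orbit} of a point $x$ is the closed set of all $x\cdot g$. If $G$ is a finite group scheme or an abelian variety, then every partial action with closed domain is proper.

\begin{definition}
A \emph{globalization} is a right $G$-space $Y$ with a morphism $j:X\to Y$ such that
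\begin{enumerate}[label=(GL\arabic*),leftmargin=1.5cm]
\item $j(x\cdot g)=j(x)g$ on $D$;
\item the resulting morphism $D\to(X\times G)\times_YX$ is an isomorphism;
\item $(Y,j)$ is initial among the pairs satisfying (GL1).
\end{enumerate}
\end{definition}

If $X=\Spec A$ and $G=\Spec H$, then a proper partial action is finite. It is the same as a geometric partial $H$-comodule $(A,A\bullet H,\pi_A,\rho_A)$ in the category $\CAlg$ of commutative algebras such that $A\bullet H$ is a finite $A$-module via $\pi_A(-\ot1)$. We call these comodules \emph{finite}.

We use freely the finiteness theorem and its graded form, the theorem on formal functions and Grothendieck's existence theorem \cite[3.2.1, 3.3.1, 4.1.5, 5.1.4, 5.4.5]{EGA}. Proper morphisms of formal schemes are adic by definition. Those over an affine base which occur below carry an ample line bundle. They are therefore completions of projective schemes with the same coherent sheaves and cohomology.

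\subsection{From partial actions to equivalence relations}

An \emph{equivalence relation} on $X$ is a closed subscheme $R\subseteq X\times X$ such that $R(T)$ is an equivalence relation on $X(T)$ for every scheme $T$. It is \emph{proper} if the projections $s,t:R\to X$ are proper. The \emph{class} of a point $x$ is the fibre $F=t(s^{-1}(x))$, a projective closed subscheme of $X$. A union of classes is called \emph{saturated}. We write $R|_Z=R\cap(Z\times Z)$, and $\partial b=b\ot1-1\ot b$ for a function $b$. We call $b$ \emph{invariant} if $s^*b=t^*b$.

\begin{definition}
The relation $R$ is \emph{effective} if $R=X\times_YX$ for some morphism $q:X\to Y$ to a space. Such a $q$ is a \emph{quotient} if it is proper and identifies $\cO_Y$ with the sheaf of invariants in $q_*\cO_X$.
\end{definition}

Any proper $q$ with $R=X\times_YX$ yields a quotient, by passing to the relative spectrum of the invariants. Quotients are surjective and are stable under flat base change.

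\begin{lemma}\label{lem:cat}
If $q:X\to Y$ is a quotient, then every morphism $h:X\to Y_1$ to a space with $hs=ht$ factors uniquely through $q$.
\end{lemma}

\begin{proof}
The scheme-theoretic image $\Gamma$ of $(q,h)$ in $Y\times Y_1$ is proper over $Y$ and injective on points, hence finite over $Y$. Its structure sheaf embeds in $q_*\cO_X$ and consists of invariants. So $\Gamma\cong Y$, and $\Gamma$ is the graph of the required morphism.
\end{proof}

Given a proper partial action, define a relation $R_D$ on $X\times G$ by
\[
(x,u)\sim(x',u')\iff (x,uu'^{-1})\in D\ \text{ and }\ x\cdot uu'^{-1}=x'.
\]
It is an equivalence relation by (GP1) and (GP2). It is proper, because its first projection is the base change $D\times G\to X\times G$ of $D\to X$.

\begin{proposition}\label{prop:transl}
If a proper partial action has a globalization, then $R_D$ is effective. If $R_D$ has a quotient $Y$, then $Y$ is a globalization and $j$ is a closed immersion. For $X$ and $G$ affine, the same holds for globalizations in $\CAlg$.
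\end{proposition}

\begin{proof}
As in \cite[Lemma 3.3]{SV}, the formula $q(x,u)=j(x)u$ matches the morphisms $j$ satisfying (GL1) with the $G$-equivariant, $R_D$-invariant morphisms $q:X\times G\to Y$. Since $q(x,u)=q(x',u')$ means $j(x)uu'^{-1}=j(x')$, axiom (GL2) says that $R_D=(X\times G)\times_Y(X\times G)$. This proves the first claim.

Let $q$ be a quotient. Applying Lemma \ref{lem:cat} to $q$ and to its products with powers of $G$, we see that the right action of $G$ on $X\times G$ descends to $Y$ and that (GL3) holds. The morphism $j$ is proper. It is a monomorphism because $R_D$ restricts to the diagonal on $X\times\{1\}$, so it is a closed immersion.

In the affine case, a globalization in $\CAlg$ is the ring $Y_A\subseteq A\ot H$ of invariants of $R_D$, and it exists exactly when $\partial Y_A$ generates the ideal of $R_D$ \cite[Theorem 3.5]{SV}. Finitely many invariants then suffice, so $R_D$ is effective. Conversely, a quotient $q$ is affine and proper, hence finite. Then $Y$ is affine by Chevalley's theorem \cite[III.4.1]{Kn}, and $\cO(Y)=Y_A$.
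\end{proof}

\section{The effectivity question}

In this section $R$ is a proper equivalence relation on $X$.

\subsection{Formal effectivity along a class}\label{ssec:formal}

For a class $F$, let $\wh X_F$ and $\wh R_F$ be the completions of $X$ along $F$ and of $R$ along $F\times F$. Let $\Lambda$ be the ring of invariant functions on $\wh X_F$.

\begin{definition}
We say that $R$ is \emph{formally effective along $F$} if the ideal of $\wh R_F$ in $\wh X_F\times\wh X_F$ is generated by $\partial\Lambda$. It is \emph{formally effective} if this holds along every class.
\end{definition}

Coherent ideals on a noetherian formal scheme are closed, so this can be checked modulo each power of an ideal of definition. The property passes to $R|_Z$ for closed $Z\subseteq X$.

If it holds, then finitely many $\partial b_1,\dots,\partial b_m$ generate the ideal, and we may assume that the $b_i$ vanish at a point $x\in F$. Restricting to $\{x\}\times\wh X_F$ shows that they generate the ideal of $F$. So they define a proper morphism from $\wh X_F$ to the formal spectrum of a power series ring, over which $\Lambda$ is finite. Consequently:
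\begin{enumerate}[label=(FE),leftmargin=1.5cm]
\item the ring $\Lambda$ is noetherian and complete, $\wh X_F$ is the completion of a projective $\Lambda$-scheme $X_F$, and $\wh R_F$ is the completion of $X_F\times_\Lambda X_F$.
\end{enumerate}

\begin{lemma}\label{lem:inf}
If $R|_{F_n}$ is effective for every infinitesimal neighbourhood $F_n$ of $F$, then $R$ is formally effective along $F$.
\end{lemma}

\begin{proof}
A morphism inducing $R|_{F_n}$ sends all points to one point, so it factors through a finite scheme. Hence the ideal of $R|_{F_n}$ is generated by $\partial\Lambda_n$, where $\Lambda_n$ is the ring of invariants on $F_n$. These rings are finite-dimensional and $\Lambda=\varprojlim\Lambda_n$. So for $m\gg n$ the rings $\Lambda_m$ and $\Lambda$ have the same image in $\Lambda_n$. Restricting the equations of $R|_{F_m}$, we find that $\partial\Lambda$ generates the ideal of $R|_{F_n}$.
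\end{proof}

Our derived schemes are modelled on simplicial commutative $k$-algebras. No finiteness is required of their higher homotopy sheaves.

\begin{definition}
A \emph{derived enhancement} of $R$ is a groupoid object $\bX_\bullet$ in derived schemes \cite[6.1.2.7]{Lu} whose classical truncation is the nerve of $R$.
\end{definition}

If $R$ is flat, its nerve is already a derived enhancement.

We need the derived adic filtration \cite{Qu,Ma}. For a closed immersion $\mathbf Z\to\bX$, this is a multiplicative filtration $\cO_{\bX}=\cI^0\leftarrow\cI^1\leftarrow\cdots$ by connective quasi-coherent modules. Locally it is the left derived functor of $(k[\underline x,\underline y],(\underline y))\mapsto((\underline y)^n)_n$. It commutes with base change and has $\gr^0=\cO_{\mathbf Z}$. Moreover $\pi_0(\cO_{\bX}/\cI^n)=(\pi_0\cO_{\bX})/I^n$, where $I$ is the ideal of the truncation of $\mathbf Z$.

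\begin{proposition}\label{prop:derived}
If $R$ has a derived enhancement, then it is formally effective.
\end{proposition}

\begin{proof}
Let $F$ be the class of $x$, and put $\bF_n=\{x\}\times_{\bX_0}\bX_{n+1}$, using the vertex $0$. By the groupoid axioms, $\bF_\bullet$ is the \v Cech nerve of $\bF_0\to\Spec k$, and forgetting the vertex $0$ gives a cartesian morphism $\bF_\bullet\to\bX_\bullet$. Its terms are closed immersions, since $\bF_0\to\bX_0$ truncates to $F\subseteq X$. Give each $\cO_{\bX_n}$ the adic filtration along $\bF_n$, and let $B$ be the completion of the filtered $E_\infty$-algebra $\operatorname{Tot}R\Gamma(\bX_\bullet,\cO)$.

For each $i$, the sheaves $\gr^i\cO_{\bX_n}$ form a cartesian module on $\bF_\bullet$. As $\bF_0\to\Spec k$ has the section $x$, cartesian modules on $\bF_\bullet$ are equivalent to complexes of vector spaces. The equivalence is given both by $\operatorname{Tot}R\Gamma$ and by the fibre at $x$. Hence $\gr^iB$ is connective, and the natural map
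\begin{equation}\label{eq:gr}
\cO_{\bF_n}\ot\gr B\longrightarrow\gr\cO_{\bX_n}
\end{equation}
is an equivalence. Each filtration step of $B$ is the limit of a tower of connective complexes with connective fibres, so it is connective too. The elements of $\pi_0B$ define compatible invariant sections of the sheaves $\cO_X/I^m$, where $I$ is the ideal of $F$. Thus we have a map $\pi_0B\to\Lambda$.

Take affine opens $U,U'\subseteq X$. Let $A$, $A'$ and $C$ be the completed filtered algebras of $\bX_0$ on $U$, of $\bX_0$ on $U'$, and of $\bX_1$ on $R\cap(U\times U')$. We have a filtered map $A\ot_BA'\to C$. By \eqref{eq:gr} and $\bF_1=\bF_0\times\bF_0$, it is an equivalence on associated graded objects. It is therefore an equivalence modulo the $m$-th filtration step, for every $m$.

All filtration steps involved are connective, so taking $\pi_0$ gives
\[
\cO(U\times U')\big/\big(\mathfrak i^m+(\partial\,\pi_0B)\big)\;\cong\;\cO\big(R\cap(U\times U')\big)\big/\mathfrak i^m,
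\]
where $\mathfrak i$ is the ideal of $F\times F$. So $\partial\Lambda$ generates the ideal of $R$ modulo every $\mathfrak i^m$.
\end{proof}

\subsection{Quotients of formal neighbourhoods}\label{ssec:nbhd}

The next lemma allows us to cross one nilpotent thickening.

\begin{lemma}\label{lem:der}
Let $B$ be a finitely generated $k$-algebra and $\delta:B\to M$ a $k$-derivation to a finite module. Suppose that, at every maximal ideal, the completion $\wh B$ is integral over the kernel of the continuous extension $\wh\delta:\wh B\to\wh M$. Then $B$ is finite over $\ker\delta$.
\end{lemma}

\begin{proof}
In characteristic $p$ the kernel contains all $p$-th powers, so assume characteristic zero.

Whenever the conclusion holds, $K=\ker\delta$ is finitely generated by the Artin--Tate lemma, and $\delta$ is $K$-linear. By flatness, the completion of $K$ at a maximal ideal is then the product of the rings $\ker\wh\delta$ at the maximal ideals above it. As this completion is local, there is only one such ideal, and $\wh K=\ker\wh\delta$.

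We use induction on $d=\dim\operatorname{Supp}M$, the case $M=0$ being clear. For fixed $d$, we use induction on the length of a filtration of $M$ whose quotients are each killed by a prime $\fp$ with $\dim B/\fp\le d$.

If the length exceeds one, let $M'$ be the penultimate step. By induction, $B$ is finite over $K=\ker(B\to M/M')$. By the preceding observation, $\delta:K\to M'$ satisfies the hypothesis again. It has a shorter filtration, so we are done.

Suppose then that $\fp M=0$. The map $\delta|_\fp$ is $B$-linear, and $\delta$ induces a derivation
\[
\bar\delta:B/\fp\to\bar M=M/\delta(\fp).
\]
The kernel of $\bar\delta$ is the image of $\ker\delta$, and $\bar\delta$ satisfies the hypothesis.

We claim that the values of $\bar\delta$ are torsion. Otherwise, composing with a linear form on $\bar M$ gives a non-zero derivation $\theta$ of $B/\fp$. The completion of $B/\fp$ at a smooth point is a domain which is integral over $\ker\wh\theta$. For $b$ in this domain, let $P$ be a non-zero polynomial of least degree over $\ker\wh\theta$ with $P(b)=0$. Then $P'(b)\ne0$ and $P'(b)\wh\theta(b)=0$. So $\theta=0$, a contradiction.

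The torsion submodule of $\bar M$ has support of dimension less than $d$. By induction, $B/\fp$ is finite over the image of $\ker\delta$. Since $\fp^2\subseteq\ker\delta$, the algebra $B$ is integral, hence finite, over $\ker\delta$.
\end{proof}

Let $s,t:\fR\rightrightarrows\fX$ be morphisms of noetherian formal schemes. By an \emph{ideal} $J$ we mean a pair of coherent ideals $J_\fX\subseteq\cO_\fX$ and $J_\fR\subseteq\cO_\fR$ such that $s^*$ and $t^*$ send $J_\fX$ into $J_\fR$. For $J'\subseteq J$, let $\HH^i(J/J')$ be the cohomology of the fibre of
\[
s^*-t^*:R\Gamma(\fX,J_\fX/J'_\fX)\longrightarrow R\Gamma(\fR,J_\fR/J'_\fR).
\]
In particular, $\HH^0(\cO/J)$ is the ring of invariants modulo $J$. With the convention $J^i=\cO$ for $i\le0$, put
\[
K^n_r=\ker\big(\HH^1(J^n/J^{n+1})\to\HH^1(J^{n-r}/J^{n+1})\big).
\]
These groups increase with $r$. We call $J$ \emph{$r$-stable} if $K^n_j\subseteq K^n_r$ for all $j$ and $n$.

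\begin{lemma}\label{lem:stable}
Suppose that $J$ is $r$-stable and is contained in an ideal of definition. Then every element of $\HH^0(\cO/J^n)$, $n\ge r$, is congruent modulo $J^{n-r}$ to an element of $\HH^0(\cO)$.
\end{lemma}

\begin{proof}
The obstruction to lifting $u\in\HH^0(\cO/J^n)$ to $\HH^0(\cO/J^{n+1})$ lies in $K^n_n\subseteq K^n_r$. It is therefore also the obstruction of some $v\in\HH^0(J^{n-r}/J^n)$, and $u-v$ lifts. Repeating this gives a $J$-adically convergent sequence.
\end{proof}

The following proposition is the heart of the proof.

\begin{proposition}\label{prop:nbhd}
Assume that $R$ is formally effective. Let $Z\subseteq X$ be a reduced saturated closed subscheme such that $R|_Z$ has a quotient $Z\to W$. Let $\fX$ and $\fR$ be the completions of $X$ along $Z$ and of $R$ along $R|_Z$.

Then there are a noetherian formal algebraic space $\fW$, whose reduction is a space, and a proper morphism $\mathfrak q:\fX\to\fW$ such that $\fR=\fX\times_\fW\fX$ and $\cO_\fW$ is the sheaf of invariants.
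\end{proposition}

\begin{proof}
A \emph{chart} is an affine scheme $W'$ \'etale over $W$. Its pullbacks to $Z$ and $R|_Z$ lift uniquely to formal schemes $\fR'\rightrightarrows\fX'$ which are affine and \'etale over $\fR\rightrightarrows\fX$. We write $\HH^i$ for the cohomology of this pair, and $I$ for the ideal given by $Z$ and $R|_Z$.

A point $w\in W'$ determines a class $F$, and completing along the fibre over $w$ gives $\wh R_F\rightrightarrows\wh X_F$. We write $\wh\HH^i$ for the cohomology of this completed pair, and $\Lambda_w=\wh\HH^0(\cO)$.

\smallskip
\emph{Step 1: the ring $S_n=\HH^0(\cO/I^n)$ is finitely generated, and $S_1=\cO(W')$ is finite over it.}

Suppose this holds for some $n\ge1$. Then the closed subschemes defined by $I^n$ are proper over $S_n$. For a subquotient of $\cO$ killed by $I^n$, each $\HH^i$ is thus a finite $S_n$-module. By formal functions, its completion at a maximal ideal is the product of the groups $\wh\HH^i$ at the points $w$ above that ideal. Applied to $S_n$ itself, this shows that there is exactly one such $w$. In short:
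\begin{enumerate}[label=(FF),leftmargin=1.5cm]
\item the points of $\Spec S_n$ are those of $W'$, and on subquotients killed by $I^n$ the completion of $\HH^i$ at $w$ is $\wh\HH^i$.
\end{enumerate}

Consider the exact sequence
\[
0\to\HH^0(I^n/I^{n+1})\to S_{n+1}\to S_n\xrightarrow{\ \delta\ }\HH^1(I^n/I^{n+1}).
\]
The last group classifies torsors on $\fX'$ with an isomorphism between their two pullbacks to $\fR'$, and $\delta(b)$ is the torsor of liftings of $b$. A product of liftings lifts the product, so $\delta$ is a derivation.

The corresponding map for $\wh\HH$ is a derivation extending $\delta$, so by (FF) it is $\wh\delta$. It kills the image of $\Lambda_w$, over which $\wh\HH^0(\cO/I^n)$ is finite by (FE). By Lemma \ref{lem:der}, $S_n$ is finite over $\ker\delta$. Now $S_{n+1}$ is a square-zero extension of the finitely generated algebra $\ker\delta$ by a finite module. This proves the claim for $n+1$.

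\smallskip
\emph{Step 2: a bound which is uniform near $w$.}

Fix $w\in W'$, write $\Lambda=\Lambda_w$, and let $\fa=\ker(\Lambda\to\wh\HH^0(\cO/I))$. Since $Z$ is saturated, each of $s^*I$ and $t^*I$ contains a power of the other on $X_F\times_\Lambda X_F$. So the closed subset of $X_F$ defined by $I$ is the preimage of its image in $\Spec\Lambda$, and that image is $V(\fa)$. Therefore, on the completed pair, $\fa\cO\subseteq I$ and $\fa\cO$ contains a power of $I$.

The module $\bigoplus_n\wh\HH^1(\fa^n\cO/\fa^{n+1}\cO)$ is finite over the noetherian ring $\gr_\fa\Lambda$. The corresponding groups $\bigoplus_n\wh K^n_r$ form an ascending chain of submodules. Hence $\fa\cO$ is $r$-stable for some $r$.

Choose $N$ such that $I^N\subseteq\fa^{r+2}\cO$ on the completed pair. Put $T=S_N$ and $\fb=\ker(T\to S_1)$. Define an ideal $J$ on $\fR'\rightrightarrows\fX'$ by
\[
I^N\subseteq J\subseteq I,\qquad J/I^N=\fb\cdot(\cO/I^N).
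\]

We claim that the completion of $J$ at $w$ is $\fa\cO$. By (FF), $\wh\fb$ is the kernel of $\wh\HH^0(\cO/I^N)\to\wh\HH^0(\cO/I)$, so it contains the image of $\fa$. Conversely, by Lemma \ref{lem:stable}, any $u\in\wh\fb$ is congruent modulo $\fa^2\cO$ to an element of $\Lambda$. This element vanishes modulo $I$, so it lies in $\fa$. The claim follows.

We now shrink $W'$ twice, each time by inverting an element of $T$ which does not vanish at $w$. First, the support of $(I^N+J^{r+2})/J^{r+2}$ is proper over $W'$ and misses the fibre over $w$. So we may assume that
\[
I^N\subseteq J^{r+2}.
\]
Then the elements of $T$ are invariants modulo $J^{r+2}$.

Let $c_1,\dots,c_m$ generate $\fb$, and let the polynomial ring $P=T[\beta_1,\dots,\beta_m]$ act on $\gr_J\cO$, with $\beta_i$ acting as the class of $c_i$ in $J/J^2$. These classes generate $J/J^2$. By the graded finiteness theorem,
\[
E^i=\bigoplus_n\HH^i(J^n/J^{n+1})
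\]
is a finite $P$-module. The elements of $T$ act on $J^{n-r}/J^{n+1}$, and the $c_i$ multiply it into $J^{n+1-r}/J^{n+2}$. Hence $K_r=\bigoplus_nK^n_r$ is a $P$-submodule of $E^1$. Its formation commutes with localization over $T$ and, by (FF), with completion at $w$.

The $P$-module $E^1/K_r$ has finitely many associated primes. Shrinking a second time, we may assume that each of them contracts to a prime of $T$ contained in the maximal ideal of $w$. Then every graded piece of $E^1/K_r$ embeds in its completion at $w$:
\[
\HH^1(J^n/J^{n+1})/K^n_r\hookrightarrow\wh\HH^1(\fa^n\cO/\fa^{n+1}\cO)/\wh K^n_r .
\]
For every $j$, the group $K^n_j$ maps into $\wh K^n_j\subseteq\wh K^n_r$. Therefore $K^n_j\subseteq K^n_r$. In other words, $J$ is $r$-stable on the whole chart.

Filter $S=\HH^0(\cO)$ by the ideals $\HH^0(J^n)$. It is complete, and $\gr S$ is a subring of $E^0$. By Lemma \ref{lem:stable}, every element of $T$ is congruent modulo $J^2$ to an element of $S$. So $\gr S$ contains the image of $P$, and is a finite $P$-module.

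It follows that $S$ is noetherian, and that its topology is adic for the ideal $\mathfrak s$ generated by liftings of the $c_i$. Moreover $S/\mathfrak s$ is finitely generated, $S_1$ is finite over $S$, and $\mathfrak s\cO=J$ by Nakayama's lemma. Thus $\fX'\to\Spf S$ is adic, and it is proper because its reduction is.

\smallskip
\emph{Step 3: gluing.}

Call a chart \emph{good} if $S=S(W')$ is a noetherian adic ring, finitely generated modulo an ideal of definition, such that $S_1$ is finite over $S$ and $\fX'\to\Spf S$ is proper. By Step 2, good charts cover $W$. On a good chart, $\fX'$ and $\fR'$ are completions of projective $S$-schemes. Hence taking invariants commutes with flat base change to a noetherian adic ring.

Applied to the completion of $S$ at a maximal ideal, this shows that there is a single $w$ above that ideal and that the completion is $\Lambda_w$. So the finite morphism $W'\to(\Spf S)_{\rm red}$ is a universal homeomorphism. Every chart $W''$ \'etale over $W'$ thus comes from an \'etale morphism $\Spf S'\to\Spf S$. Base change shows that $S'=S(W'')$ and that $W''$ is good.

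Take a good chart $W'$ covering $W$, and put $W''=W'\times_WW'$. Then
\[
\Spf S(W'')\rightrightarrows\Spf S(W')
\]
is an \'etale groupoid with trivial stabilizers. Its quotient $\fW$ is a noetherian formal algebraic space, and $\fX'\to\Spf S(W')$ descends to a proper surjection $\mathfrak q:\fX\to\fW$. In particular $\fW_{\rm red}$ is separated.

Finally, the closed immersion $\fR\to\fX\times_\fW\fX$ is bijective on points. By (FE) it becomes an isomorphism after completing along each $F\times F$. So it is an isomorphism.
\end{proof}

\subsection{Quotients by proper equivalence relations}\label{ssec:quot}

We use two classical results.

\emph{The flat case} (\cite[Theorem 2.9]{AK}; see also \cite{Ni}). A flat proper equivalence relation with constant Hilbert polynomial on a quasi-projective scheme $U$ has a faithfully flat quotient $U\to V$. Here $V$ is a closed subscheme of the Hilbert scheme $\Hilb(U)$ of proper subschemes of $U$, and $U\to V$ is the universal family.

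\emph{Artin's contraction theorem} (\cite[Theorem 3.1]{Ar70}; see also \cite{St}). Let $E$ be a closed subset of a space $Y'$, and let $g:\wh Y'_E\to\fW$ be a formal modification, with $\fW$ noetherian and $\fW_{\rm red}$ of finite type. Then $g$ is the completion of a proper morphism $f:Y'\to Y$ along a closed subset $C\subseteq Y$, where $Y$ is an algebraic space of finite type, $f^{-1}(C)=E$, and $f$ is an isomorphism over $Y\setminus C$. A morphism $g$ is a formal modification if, \'etale locally on $\fW$, it is the completion of a proper morphism to $\Spec S$ which is an isomorphism outside the locus of an ideal of definition.

\begin{proposition}\label{prop:contr}
Let $X$ be reduced and $R$ formally effective. If $R|_Z$ has a quotient for every reduced saturated closed subscheme $Z\ne X$, then $R$ has a quotient.
\end{proposition}

\begin{proof}
Assume $X\neq\emptyset$, and let $\bar X$ be its closure in a projective space. As $s$ is proper, $R$ is closed in $X\times\bar X$. Let $U\subseteq X$ be the locus where the Hilbert polynomial of the class is least. It is non-empty, open and saturated, and $R$ is flat over $U$ because $X$ is reduced. Let $U\to V$ be the quotient. Put $Z=X\setminus U$, and let $\mathfrak q:\fX\to\fW$ be given by Proposition \ref{prop:nbhd}.

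Let $\bar Y'$ be the closure of $V$ in $\Hilb(\bar X)$, with universal family $\bar X'$. By flatness, $U\times_VU$ is schematically dense in $\bar X'\times_{\bar Y'}\bar X'$. So the latter maps into the schematic closure of $R$, which meets $X\times\bar X$ in $R$. Thus a member of the family which meets $X$ is contained in a single class.

Let $Y'=\bar Y'\cap\Hilb(X)$, with universal family $X'$, and put $E=Y'\setminus V$. By the above:
\begin{itemize}
\item $\pi:X'\to X$ is proper and is an isomorphism over $U$;
\item $\pi^{-1}(Z)$ is the preimage of $E$;
\item $X'\times_{Y'}X'$ is contained in $R'=(\pi\times\pi)^{-1}(R)$, with equality over $U$.
\end{itemize}
By flat descent, $\wh X'\to\fX\to\fW$ factors through a morphism $g:\wh Y'_E\to\fW$. It is proper, since $\wh X'\to\fW$ is proper and $\wh X'\to\wh Y'_E$ is faithfully flat.

We check that $g$ is a formal modification. Over a good chart $\Spf S$, with ideal of definition $\mathfrak s$, it is the completion of a projective morphism $Y'_S\to\Spec S$. The ideal of the diagonal of $g$ pulls back, along the faithfully flat morphism $X'\times X'\to Y'\times Y'$, to the completed ideal of $X'\times_{Y'}X'$ in $R'$. That ideal vanishes over $U$, so it is killed by a power of $\mathfrak s$. Hence, outside $V(\mathfrak s)$, the morphism $Y'_S\to\Spec S$ is a proper monomorphism, that is, a closed immersion.

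The kernel of $\cO_X\to\pi_*\cO_{X'}$ is supported on $Z$, and $S$ is a subring of the functions on $\fX'$. By formal functions for $\pi$, the kernel of $S\to\Gamma(Y'_S,\cO)$ is therefore killed by a power of $\mathfrak s$. So the closed immersion is an isomorphism.

Artin's theorem gives $f:Y'\to Y$ with $Y\setminus C=V$ and $\wh Y_C=\fW$. The space $Y$ is separated, because $Y'\sqcup\fW_{\rm red}\to Y$ is proper and surjective.

Let $\Gamma$ be the scheme-theoretic image of the proper morphism $X'\sqcup Z\to X\times Y$. It is proper and surjective over $X$. Over $U$ it is the graph of $U\to V$. By formal functions, its completion over $Z$ is contained in the graph of $\mathfrak q$. So $\Gamma\to X$ is a surjective closed immersion, hence an isomorphism.

We obtain a morphism $q:X\to Y$ which restricts to $U\to V$ and completes to $\mathfrak q$. It is proper because $X'\sqcup Z\to Y$ is. The closed subschemes $R$ and $X\times_YX$ lie in $(U\times U)\cup(Z\times Z)$, agree on $U\times U$, and have the same completion along $Z\times Z$. So they are equal.
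\end{proof}

\begin{theorem}\label{thm:quot}
For a proper equivalence relation $R$ on a quasi-projective $k$-scheme $X$, the following are equivalent.
\begin{enumerate}[label=(\Roman*),leftmargin=1.3cm]
\item $R$ has a quotient.
\item $R$ is effective.
\item The restriction of $R$ to every infinitesimal neighbourhood of every class is effective.
\item $R$ has a derived enhancement.
\item $R$ is formally effective.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (I) implies (II), and (II) implies (III). If $R=X\times_YX$, then the derived \v Cech nerve of $X\to Y$ is an enhancement, so (II) implies (IV). Each of (III) and (IV) implies (V), by Lemma \ref{lem:inf} and Proposition \ref{prop:derived} respectively.

Assume (V). By Proposition \ref{prop:contr} and noetherian induction, $R|_Z$ has a quotient for every reduced saturated closed subscheme $Z$, in particular for $Z=X_{\rm red}$. Apply Proposition \ref{prop:nbhd} to this $Z$. Then $\fX=X$. Since $\cO_\fW$ embeds in $\mathfrak q_*\cO_X$, the ideals of definition of $\fW$ are nilpotent. So $\fW$ is a space and $\mathfrak q$ is a quotient.
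\end{proof}

\section{The globalization question}\label{sec:glob}

\subsection{Globalization for proper partial actions}

Axiom (GP2) identifies two fibre products. Asking for a coherent identification of the homotopy fibre products leads to the following notion.

\begin{definition}
A \emph{derived enhancement} of a partial action is a groupoid object $\mathbf D_\bullet$ in derived schemes, with a morphism to the nerve of $G$, whose classical truncation is the nerve of the morphism of groupoids $D\to G$.
\end{definition}

\begin{theorem}\label{thm:glob}
For a proper geometric partial action of $G$ on a quasi-projective scheme $X$, the following are equivalent.
\begin{enumerate}[label=(\Roman*),leftmargin=1.3cm]
\item It is globalizable.
\item Its restriction to every infinitesimal neighbourhood of every orbit is globalizable.
\item It has a derived enhancement.
\end{enumerate}
In this case $X$ is a closed subspace of its globalization $Y$, and $X\times G\to Y$ is proper and surjective.
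\end{theorem}

\begin{proof}
By Proposition \ref{prop:transl} and Theorem \ref{thm:quot}, a proper partial action is globalizable exactly when $R_D$ is effective, and then $Y$ is the quotient by $R_D$. This gives the last assertion.

The relation attached to the restricted action on $Z\subseteq X$ is $R_D|_{Z\times G}$. Hence (I) implies (II). Every infinitesimal neighbourhood of a class of $R_D$ lies in $Z\times G$, for some infinitesimal neighbourhood $Z$ of an orbit. Hence (II) implies (I), by Theorem \ref{thm:quot}.

If $Y$ is a globalization, then $D=X\times_{[Y/G]}X$. The derived \v Cech nerve of $X\to[Y/G]$, with its morphism to the \v Cech nerve of $\Spec k\to BG$, is an enhancement.

Conversely, given $\mathbf D_\bullet$, pull it back along the morphism from the nerve of the pair groupoid of $G$ to the nerve of $G$ given by
\[
(u_0,\dots,u_n)\mapsto(u_0u_1^{-1},\dots,u_{n-1}u_n^{-1}).
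\]
The result is a derived enhancement of $R_D$, which is therefore effective.
\end{proof}

We now specialize to the setting of \cite{SV}.

\begin{corollary}[of Theorem \ref{thm:glob}]\label{cor:alg}
Let $H$ be a finitely generated commutative Hopf algebra, and let $A$ be a finitely generated algebra which is a finite geometric partial $H$-comodule in $\CAlg$. The following are equivalent.
\begin{enumerate}[label=(\Roman*),leftmargin=1.3cm]
\item $A$ is globalizable.
\item Every finite-dimensional quotient algebra of $A$, with the restricted structure, is globalizable.
\item $A$ has a derived enhancement.
\end{enumerate}
In this case the globalization $Y_A$ is finitely generated, $A\ot H$ is a finite $Y_A$-module, and $Y_A\to A$ is surjective.
\end{corollary}

\begin{proof}
The orbits are finite sets, so their infinitesimal neighbourhoods are finite schemes. Apply Theorem \ref{thm:glob} and Proposition \ref{prop:transl}.
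\end{proof}

\begin{corollary}[of Theorem \ref{thm:quot}]
Let $k$ be computable, for instance $k=\overline{\mathbb Q}$. There is an algorithm which decides whether a finite geometric partial comodule as in Corollary \ref{cor:alg}, given by presentations, is globalizable.
\end{corollary}

\begin{proof}
Run two searches in parallel. The first computes the invariants of $R_D$ of degree at most $n$, for $n=1,2,\dots$, and uses Gr\"obner bases to test whether their images under $\partial$ generate the ideal of $R_D$. It stops exactly when $A$ is globalizable.

The second enumerates the finite closed subschemes $Z\subseteq X\times G$ and tests by linear algebra whether $R_D|_Z$ is effective. It stops when it finds one for which this fails. By Theorem \ref{thm:quot}, this happens exactly when $A$ is not globalizable.
\end{proof}

\subsection{Conclusions, examples and applications}

The criterion reduces globalization to a computation in complete local rings whenever the action is finite. On smooth curves this computation can be carried out in general.

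\begin{proposition}\label{prop:curve}
Every finite partial action of an algebraic group on a smooth curve is globalizable.
\end{proposition}

\begin{proof}
We check that $R_D$ is formally effective along a class. Let $A=\prod_\xi A_\xi$ be the product of the complete local rings of $X\times G$ at the points of the class; they all have the same dimension. Let $\Gamma$ be the ring of the completed relation. Since $R_D\to X\times G$ is a base change of $D\to X$, there is a non-zero-divisor $z$ in the radical of $A$ with the following property.
\begin{enumerate}[label=($*$),leftmargin=1.3cm]
\item Over each $A_\xi$, the module $\Gamma$ is a finite direct sum of modules $A_\xi/(z^n)$, with $1\le n\le\infty$ and $z^\infty=0$.
\end{enumerate}
By symmetry, this holds for both $s$ and $t$.

We prove two statements for every finite equivalence relation $\Gamma$ on such a ring $A$ satisfying $(*)$.
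\begin{enumerate}[label=(\alph*),leftmargin=1.3cm]
\item Every equivariant line bundle $L$ is generated by its invariants, and the cochain complex $L\to\Gamma\ot_AL\to\Gamma\ot_A\Gamma\ot_AL$ is exact in the middle.
\item $\Gamma=A\ot_BA$, where $B$ is the ring of invariants.
\end{enumerate}
For finite locally free relations on any affine scheme, both follow from \cite[V, 4.1]{SGA3} and faithfully flat descent. We use induction on the sum of the finite exponents in $(*)$. We may assume that there is only one class and that $\Gamma$ is not flat.

The number $d$ of summands in $(*)$ is then independent of $\xi$. Let $\ff$ be the $(d-1)$-st Fitting ideal of $\Gamma$. On $A_\xi$ it is generated by $z^{n_\xi}$, where $n_\xi$ is the least exponent. Since $\Gamma$ is an equivariant module, $s(\ff)\Gamma=t(\ff)\Gamma$.

All $n_\xi$ are finite. Otherwise a non-zero factor of $\Gamma$ would be free over one $A_\xi$ and finite over some $A_\eta/(z^{n_\eta})$ with $n_\eta$ finite, which has smaller dimension. So $\ff$ is invertible, and $\Gamma/\ff\Gamma$ is a flat relation on $A/\ff$.

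Put $\Gamma'=\Gamma/\Ann_\Gamma(\ff)$. From $(*)$ we get
\[
\Gamma'\ot_A\Gamma'=(\Gamma\ot_A\Gamma)/\Ann(\ff).
\]
Hence $\Gamma'$ is an equivalence relation. It satisfies $(*)$ with smaller exponents, and $\ff$ is an equivariant line bundle for it. The complex of $(\Gamma,L)$ is an extension of that of $(\Gamma/\ff\Gamma,L/\ff L)$ by that of $(\Gamma',\ff\ot L)$. By induction it is exact in the middle, and all invariants of $L/\ff L$ lift to invariants of $L$. This proves (a).

By (a) for $\Gamma'$, the ideal $\ff$ has an invariant generator $f$, which means that $s(f)=t(f)$ in $\Gamma$. So $f\in B$ and $fB'\subseteq B$, where $B'$ is the ring of invariants of $\Gamma'$. The map $A\ot_BA\to\Gamma$ is bijective modulo $f$, because invariants modulo $f$ lift. Multiplication by $f$ kills $\partial B'$ in $A\ot_BA$, so it induces a surjection
\[
\Gamma'=A\ot_{B'}A\to f(A\ot_BA).
\]
Its composite with the map to $f\Gamma$ is bijective. This proves (b).
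\end{proof}

\begin{example}
Let $R$ be a finite equivalence relation on a closed subscheme $X\subseteq\mathbb A^n$. The group $G=\mathbb G_a^n$ acts partially on $X$ by translations, with domain $D=\{(x,y-x)\mid(x,y)\in R\}$. In the coordinates $(x,x+u)$ on $X\times G$, the relation $R_D$ is $R\times\Delta_G$. So this partial action is globalizable exactly when $R$ is effective.

Proposition \ref{prop:curve} therefore shows that every finite equivalence relation on a smooth affine curve is effective. On the other hand, Raicu's relation \cite{Ra} gives a finite partial action of $\mathbb G_a^2$ on $\mathbb A^2$ which is not globalizable. By Theorem \ref{thm:glob}, it has no derived enhancement, and the failure is already visible on a finite subscheme.
\end{example}

\begin{example}
Let $X$ be a point, $G=\mathrm{SL}_2$, and $D$ a Borel subgroup. The groupoid $D$ is flat, so its nerve is a derived enhancement. However $Y_A=\cO(\mathbb P^1)=k$, so there is no globalization in $\CAlg$. Thus finiteness cannot be removed from Corollary \ref{cor:alg}.
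\end{example}

We have not treated partial actions whose domain is not proper over $X$. We do not know whether every such action with a derived enhancement has a globalization among algebraic spaces.

\begin{thebibliography}{99}

\bibitem{Ab} F.~Abadie, \emph{Enveloping actions and Takai duality for partial actions}, J. Funct. Anal. 197 (2003), 14--67.

\bibitem{AK} A.~Altman, S.~Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. 35 (1980), 50--112.

\bibitem{AB} M.~M.~S.~Alves, E.~Batista, \emph{Enveloping actions for partial Hopf actions}, Comm. Algebra 38 (2010), 2872--2902.

\bibitem{Ar70} M.~Artin, \emph{Algebraization of formal moduli II. Existence of modifications}, Ann. of Math. 91 (1970), 88--135.

\bibitem{Ar74} M.~Artin, \emph{Versal deformations and algebraic stacks}, Invent. Math. 27 (1974), 165--189.

\bibitem{SGA3} M.~Demazure, A.~Grothendieck, \emph{Sch\'emas en groupes I} (SGA 3), Lecture Notes in Math. 151, Springer, 1970.

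\bibitem{DE} M.~Dokuchaev, R.~Exel, \emph{Associativity of crossed products by partial actions, enveloping actions and partial representations}, Trans. Amer. Math. Soc. 357 (2005), 1931--1952.

\bibitem{Ex} R.~Exel, \emph{Circle actions on $C^*$-algebras, partial automorphisms, and a generalized Pimsner--Voiculescu exact sequence}, J. Funct. Anal. 122 (1994), 361--401.

\bibitem{GR} D.~Gaitsgory, N.~Rozenblyum, \emph{A study in derived algebraic geometry II}, Amer. Math. Soc., 2017.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES 11 (1961).

\bibitem{HV} J.~Hu, J.~Vercruysse, \emph{Geometrically partial actions}, Trans. Amer. Math. Soc. 373 (2020), 4085--4143.

\bibitem{KL} J.~Kellendonk, M.~V.~Lawson, \emph{Partial actions of groups}, Internat. J. Algebra Comput. 14 (2004), 87--114.

\bibitem{Kn} D.~Knutson, \emph{Algebraic spaces}, Lecture Notes in Math. 203, Springer, 1971.

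\bibitem{Ko} J.~Koll\'ar, \emph{Quotients by finite equivalence relations}, with an appendix by C.~Raicu, in Current Developments in Algebraic Geometry, MSRI Publ. 59; arXiv:0812.3608.

\bibitem{Lu} J.~Lurie, \emph{Higher topos theory}, Princeton Univ. Press, 2009.

\bibitem{Ma} Z.~Mao, \emph{Revisiting derived crystalline cohomology}, arXiv:2107.02921.

\bibitem{Ni} N.~Nitsure, \emph{Construction of Hilbert and Quot schemes}, arXiv:math/0504590.

\bibitem{Qu} D.~Quillen, \emph{On the (co-)homology of commutative rings}, Proc. Sympos. Pure Math. 17 (1970), 65--87.

\bibitem{Ra} C.~Raicu, \emph{Affine toric equivalence relations are effective}, Proc. Amer. Math. Soc. 138 (2010); arXiv:0905.4805.

\bibitem{SV} P.~Saracco, J.~Vercruysse, \emph{Globalization for geometric partial comodules}, J. Algebra 602 (2022); arXiv:2001.07669.

\bibitem{SV2} P.~Saracco, J.~Vercruysse, \emph{On the globalization of geometric partial (co)modules in the categories of topological spaces and algebras}, Semigroup Forum 105 (2022); arXiv:2107.06574.

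\bibitem{SV3} P.~Saracco, J.~Vercruysse, \emph{Geometric partial comodules over flat coalgebras in Abelian categories are globalizable}, J. Pure Appl. Algebra 228 (2024).

\bibitem{St} \emph{The Stacks project}, sections ``Formal modifications'' and ``Artin's theorem on contractions''.

\bibitem{Wi} J.~Witaszek, \emph{Keel's base point free theorem and quotients in mixed characteristic}, Ann. of Math. 195 (2022); arXiv:2002.11915.

\end{thebibliography}

\end{document}
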